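\documentclass[12pt]{article}
\usepackage{amsmath}
\renewcommand{\thefootnote}{$\sharp$\arabic{footnote}}
\renewcommand{\refname}{\centerline{\normalsize\rm REFERENCES}}
\newcommand{\ab}{\bar\alpha}
\begin{document}

\centerline{\large\bf A Test of Electroweak Quantum Effects}
\centerline{\large\bf That No Custodial Sector Can Imitate}

\vspace*{1.2cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{ABSTRACT}
\vspace*{0.4cm}

Tests of electroweak loops through the $W$ mass assume that unknown
particles do not contribute. I give a test which remains valid in the
presence of any custodially symmetric sector with threshold above $M_Z$
and no direct coupling to right-handed leptons. Spectral positivity
shows that such a sector can only lower one combination of $M_W$, $M_Z$
and the right-handed leptonic $Z$ width. Present data then exclude the
Born approximation with $\alpha(M_Z)$ at $28\sigma$, for any number of
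additional vector bosons. They require the non-decoupling top-quark
corrections at about $20\sigma$, for every top mass above $M_W$, every
Higgs mass and every such sector.

\newpage

Whether precision data probe electroweak loops beyond the running of
$\alpha$ was questioned in 1993 by Novikov, Okun and Vysotsky
\cite{NOV}. Hioki \cite{Hioki} answered with two tests based on the
$M_W$--$M_Z$ relation. The Born approximation with $\ab\equiv\alpha(M_Z)$
failed at 92\% C.L. The theory without its non-decoupling top terms
failed at 97\% C.L., for all allowed $m_t$ and Higgs masses $m_\phi$.
Evidence of the first kind later reached $26\sigma$ \cite{FS}, and
inserting the latest $M_W$ \cite{Gfitter} in either test gives several
tens of standard deviations.

These numbers, however, presuppose the standard particle content. An
additional sector shifts $M_W$ by about $-0.29\,S$ GeV through the $S$
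parameter \cite{PT}. It can also shift $M_W$ through the parameters $W$
and $Y$ \cite{BPRS}, or through muon decay. None of these effects needs
a violation of custodial SU(2), and each can imitate the top loop in
$M_W$. Fits to $S$, $T$ and $U$ separate the top from $S$, but they
take the new self-energies to be linear in $q^2$. Fits which drop that
assumption introduce further parameters of unrestricted sign
\cite{STUVWX}. Kribs et al.\ \cite{Kribs} constructed a measure of
custodial breaking which also allows for vertex corrections, but only at
tree level and dimension six.

In this note I will carry out both tests of \cite{Hioki} with an
arbitrary custodial sector present, making no expansion in its inverse
mass and no use of $G_F$. Put $w=M_W^2$, $z=M_Z^2$, $c^2=1-s^2=w/z$. Let
$g_R$ be the coupling of the $Z$ to right-handed charged leptons, which
is fixed by the leptonic width $\Gamma_\ell$ and asymmetry $A_\ell$. The
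quantity to be tested is
\begin{equation}
\Omega\equiv\frac{M_W^2}{M_Z^2}\Bigl(1+\frac{g_R^2}{4\pi\ab}\Bigr)-1,
\qquad
\frac{g_R^2}{4\pi}=\frac{3\,\Gamma_\ell\,(1-A_\ell)}
{M_Z\,(1+3\ab/4\pi)} .
\label{def}
\end{equation}
To first order it equals $\epsilon_1-\epsilon_2$ in the notation of
\cite{AB}. Two earlier results are closest to my argument. Chivukula et
al.\ \cite{Chiv} noticed that, in linear Higgsless chains, the
hypercharge propagator vanishes at the $W$ mass. Cacciapaglia et al.\
\cite{Cacc} proved $Y\ge0$, which is the heavy-sector limit of the
inequality in Eq.(\ref{C}) below. The use of spectral positivity for
weak bosons with a global SU(2) goes back to Bjorken, and to Hung and
Sakurai \cite{BHS}. What is added here is the bound on $\Omega$ for a
general spectrum, the uniform one-loop bound (\ref{main}), and the
resulting tests.

The data, taken from \cite{Gfitter}, are\footnote{$\Gamma_\ell$ is
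computed as $M_Z\Gamma_Z(\sigma^0_{\rm had}/12\pi R^0_\ell)^{1/2}$ from
the updated LEP values, with the error of \cite{LEP}. The mixing angle
is the average of $0.23150(16)$ from LEP and SLD and $0.23149(21)$ from
hadron colliders. $\ab$ corresponds to $\Delta\alpha^{(5)}_{\rm
had}=0.02758(10)$. The larger CDF value of $M_W$ is not included, and
would only strengthen the conclusions.}
\begin{align*}
M_W&=80.3625(77)\ {\rm GeV}, & M_Z&=91.1879(20)\ {\rm GeV},\\
\Gamma_\ell&=83.941(86)\ {\rm MeV}, & \ab^{-1}&=128.940(14),\\
\sin^2\theta^\ell_{\rm eff}&=0.23150(13), & A_\ell&=0.1472(10).
\end{align*}
They give $g_R^2/4\pi\ab=0.30311$ and
\begin{equation}
\Omega^{exp}=(12.07\pm0.42)\times10^{-3}.
\label{exp}
\end{equation}
In units of $10^{-3}$, the error consists of 0.28 from $A_\ell$, 0.24
from $\Gamma_\ell$, 0.19 from $M_W$, 0.05 from $M_Z$ and 0.03 from
$\ab$.

\bigskip
I begin with the Born approximation, in a much wider sense than usual.
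Take any number of vector fields, with a positive kinetic matrix and a
non-negative mass matrix. Assume that
\begin{itemize}
\item[(i)] right-handed charged leptons couple only to the hypercharge
field $B$, normalized so that it multiplies the hypercharge current;
\item[(ii)] at $B=0$ the quadratic Lagrangian has a global SU(2), under
which the remaining fields are triplets and singlets;
\item[(iii)] every neutral vector boson except the photon is heavier
than the $W$.
\end{itemize}
The mixings may be large, and left-handed fermions may couple in any
way.

Let $K(p)$ be the transverse inverse propagator of the neutral fields at
$q^2=p$. By (ii), deleting the row and the column of $B$ leaves a
triplet block $K_T$ and a singlet block $K_S$, and $K_T$ is also the
inverse propagator of the charged fields. Cramer's rule gives
\begin{equation}
(K^{-1})_{BB}=\frac{\det K_T(p)\,\det K_S(p)}{\det K(p)} .
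\end{equation}
This vanishes at $p=w$, because $\det K_T(w)=0$ while $\det K(w)\ne0$
by (iii). On the other hand, in terms of mass eigenstates,
\begin{equation}
(K^{-1})_{BB}=\frac{e^2}{p}+\frac{g_R^2}{p-z}
+\sum_n\frac{b_n^2}{p-m_n^2},
\end{equation}
where the first two residues are identified by (i), and the $b_n$ are
real. Setting $p=w$, we obtain the sum rule
\begin{equation}
\frac{e^2}{w}=\frac{g_R^2}{z-w}+\sum_n\frac{b_n^2}{m_n^2-w}.
\label{sum}
\end{equation}
With $e^2=4\pi\ab$ it says that
\begin{equation}
\Omega[{\rm Born}]=-\frac{w(z-w)}{e^2z}\sum_n\frac{b_n^2}{m_n^2-w}
\ \le\ 0 ,
\label{born}
\end{equation}
or $M_W[{\rm Born}]\le79.882\pm0.015$ GeV. Equation (\ref{exp})
violates this by $28\sigma$, so all of these theories are excluded at
once.

The inequality (\ref{born}) cannot be improved. Take two triplets
$V^a_{1,2}$ with masses $m_1=M_Z<m_2$ and kinetic terms
\[
-\frac14\sum_{n,a}(V^a_{n\,\mu\nu})^2-\frac1{4e^2}\sum_a
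\bigl(\delta^{a3}B_{\mu\nu}-g_RV^a_{1\,\mu\nu}-b_2V^a_{2\,\mu\nu}\bigr)^2 .
\]
The neutral eigenstates are $V_1^3$, $V_2^3$ and the photon. The charged
masses solve Eq.(\ref{sum}), which has exactly one root in $(0,z)$. Any
$M_W$ with $\Omega\le0$ is reached by a suitable $b_2$.

\bigskip
The second test concerns the top quark, and needs the complete one-loop
expression for $\Omega$. I use the on-shell scheme and the conventions
of \cite{Denner}. Inverse propagators are $p-M^2+\Sigma(p)$,
$W^3=cZ-sA$, $B=cA+sZ$, and real parts are understood. The renormalized
coupling is
\begin{multline*}
g_R=\sqrt{4\pi\alpha}\,\frac sc\,\Bigl[1+\frac12\Sigma'_{AA}(0)
-\frac sc\frac{\Sigma_{AZ}(0)}z
+\frac1{2s^2}\Bigl(\frac{\Sigma_{ZZ}(z)}z-\frac{\Sigma_{WW}(w)}w\Bigr)\\
-\frac12\Sigma'_{ZZ}(z)-\frac cs\frac{\Sigma_{AZ}(z)}z+V\Bigr].
\end{multline*}
The corrections come, in this order, from the charge and mixing-angle
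counterterms, the $Z$ residue, $\gamma$--$Z$ mixing and the vertex. For
a right-handed lepton the weak vertex correction is due to $Z$ exchange
alone, and $V=(\alpha/4\pi)(s^2/c^2)(2\pi^2/3-11/2)$ \cite{Hollik}.
With $\ab=\alpha/(1-\Delta\alpha)$, Eq.(\ref{def}) becomes
\begin{align}
\Omega&=N-\frac{\Sigma_{WW}(w)}w-\frac{2s^3}c\frac{\Sigma_{AZ}(0)}z
+2s^2V-s^2\Delta\alpha,\label{master}\\
N&\equiv\frac{\Sigma_{ZZ}(z)}z-s^2\Sigma'_{ZZ}(z)+s^2\Sigma'_{AA}(0)
-2sc\,\frac{\Sigma_{AZ}(z)}z .\nonumber
\end{align}
I will evaluate in turn the contributions of the additional sector, the
fermions, the gauge bosons and the Higgs boson. Numerical values are for
the measured $s^2=0.223$, so that $L\equiv\ln c^2=-0.25231$.

The additional sector, called $X$, is assumed to satisfy three
conditions.
\begin{itemize}
\item[(a)] It enters $e$, $M_W$, $M_Z$ and $g_R$ only through
self-energies, and is kept to first order in them. It may change muon
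decay or left-handed vertices.
\item[(b)] It is custodially symmetric:
$\Sigma_{WW}=\Sigma_{33}\equiv
c^2\Sigma_{ZZ}-2sc\,\Sigma_{AZ}+s^2\Sigma_{AA}$.
\item[(c)] Its neutral self-energies have the form
\begin{equation}
\Sigma_{ij}(p)=a_{ij}+b_{ij}\,p
+p^2\int_{t_0}^\infty\frac{dt\,\sigma_{ij}(t)}{t^2(t-p)},
\qquad i,j=A,Z,
\label{disp}
\end{equation}
with $t_0>z$, $a_{AA}=a_{AZ}=0$ and a positive semidefinite matrix
$\sigma$.
\end{itemize}
Condition (c) is the K\"all\'en--Lehmann representation of the current
correlators of $X$, with the electroweak bosons as external probes. It
holds at strong as well as weak coupling and includes vector resonances.
The constants $a_{ZZ}$ and $b_{ij}$ are arbitrary, and so therefore is
$S$.

Insert Eq.(\ref{disp}) into $N-\Sigma_{33}(w)/w$. The subtraction
constants cancel because $w=c^2z$. With
\[
f(p)=\frac{p^2}{t^2(t-p)}=\frac1{t-p}-\frac1t-\frac p{t^2},
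\]
the coefficients of $\sigma_{AA}$, $\sigma_{AZ}$ and $\sigma_{ZZ}$ are
respectively
\begin{align*}
s^2\Bigl[f'(0)-\frac{f(w)}w\Bigr]&=-\frac{s^2z}{t-w}\,\frac{c^2}{t^2},\\
-2sc\Bigl[\frac{f(z)}z-\frac{f(w)}w\Bigr]
&=-\frac{s^2z}{t-w}\,\frac{2sc}{t(t-z)},\\
\frac{f(z)-f(w)-(z-w)f'(z)}z&=-\frac{s^2z}{t-w}\,\frac{s^2}{(t-z)^2}.
\end{align*}
They form a perfect square. Hence $N=\Sigma_{33}(w)/w-C$, where
\begin{equation}
C=s^2z\int_{t_0}^\infty\frac{dt}{t-w}\;v^T\sigma(t)\,v\ \ge\ 0,
\qquad v=\Bigl(\frac ct,\ \frac s{t-z}\Bigr).
\label{C}
\end{equation}
Only (c) has been used so far. Adding (a) and (b), we find that $X$
contributes exactly $-C_X\le0$ to Eq.(\ref{master}). For $t_0\gg z$,
$C_X$ tends to $(s^2/c^2)Y$.

Next come the fermions. For those other than the top,
$\Sigma'_{AA}(0)-\Delta\alpha=\Sigma_{AA}(z)/z$, after which their
masses can be neglected:
$\Sigma_{ij}(p)=k_{ij}\,p\,[{\rm const}-\ln(p/z)]$. Their part of
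$N-s^2\Delta\alpha$ is then $\Sigma_{33}(w)/w+k_{33}L+s^2k_{ZZ}$, where
the sum over six leptons and five quarks gives
\[
k_{33}=\frac{\alpha}{6\pi s^2}\cdot\frac{21}4,\qquad
k_{ZZ}=\frac\alpha{6\pi s^2c^2}
\Bigl(\frac{21}4-10s^2+\frac{40}3s^4\Bigr).
\]
For $m_t>M_W$, the neutral top loops satisfy (c) with $t_0=4m_t^2$, so
their part of $N$ is $\Sigma_{33}(w)/w-C_t$ with $C_t\ge0$. What remains
is $\Sigma_{33}-\Sigma_{WW}$. It vanishes for the massless doublets, and
for $(t,b)$ it is \cite{PT}
\begin{gather*}
\frac{\Sigma_{33}(w)-\Sigma_{WW}(w)}w=\frac{3\alpha}{4\pi s^2y}
\bigl[\,2J(1,0)-J(1,1)-J(0,0)\bigr],\\
J(\eta_1,\eta_2)=\int_0^1dx\,\bigl[x(1-x)y-\tfrac12\eta\bigr]
\ln|\eta-x(1-x)y| ,
\end{gather*}
with $y=w/m_t^2<1$ and $\eta=x\eta_1+(1-x)\eta_2$. Expanding the
logarithms, and writing $I_k=\int_0^1[x(1-x)]^kdx$, we get
\begin{align*}
J(1,0)&=\frac18-\frac y{18}-\sum_{k\ge2}\frac{y^k}{2k(k-1)(k+2)},\\
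J(1,1)&=\frac y{12}-\sum_{k\ge2}\frac{(k+1)I_k\,y^k}{2k(k-1)},
\qquad J(0,0)=y\Bigl(\frac16\ln y-\frac5{18}\Bigr).
\end{align*}
Therefore
\begin{gather}
\frac{\Sigma_{33}(w)-\Sigma_{WW}(w)}w=\frac{3\alpha}{16\pi s^2}
\Bigl[\frac1y-\frac23\ln y+\frac13-R(y)\Bigr],\label{tb}\\
R(y)=\sum_{k\ge2}\frac{4\,y^{k-1}}{k(k-1)}
\Bigl[\frac1{k+2}-\frac{k+1}2I_k\Bigr]
=\frac25y+\frac{13}{105}y^2+\cdots .\nonumber
\end{gather}
Every term of $R$ is positive, since $I_k\le4^{-k}$ and
$(k+1)(k+2)<2\cdot4^k$ for $k\ge2$.

Following the prescription of \cite{Hioki}, I call non-decoupling all
terms that grow with $m_t$, including the logarithm:
\begin{equation}
\Omega[m_t]=\frac{3\alpha}{16\pi s^2}
\Bigl(\frac{m_t^2}{M_W^2}+\frac43\ln\frac{m_t}{M_Z}\Bigr).
\label{nd}
\end{equation}
The total fermionic contribution is
$\Omega[m_t]+(\alpha/4\pi)(\omega_f-3R/4s^2)-C_t$, where
\begin{equation}
\omega_f=\frac{1+12L}{4s^2}+\frac{63-120s^2+160s^4}{18c^2}=0.887 .
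\label{wf}
\end{equation}

For the bosons I take the 't~Hooft--Feynman gauge self-energies from
Appendix B of \cite{Denner}, and write $\Sigma=-(\alpha/4\pi)P$. Their
ultraviolet poles cancel in Eq.(\ref{master}). I drop them and set the
scale $\mu=M_W$, at which $\Sigma_{AZ}(0)=0$. The parts without the
Higgs boson are
\begin{align*}
P_{AA}&=(3p+4w)F,\\
P_{AZ}&=-\frac1{3sc}\Bigl\{\bigl[(9c^2+\tfrac12)p+(12c^2+4)w\bigr]F
+\frac p3\Bigr\},\\
P_{ZZ}&=\frac1{6s^2c^2}\Bigl\{\bigl[(18c^4+2c^2-\tfrac12)p
+(24c^4+16c^2-10)w\bigr]F\\
&\hspace{2.2cm}+(4c^2-1)\frac p3\Bigr\},\\
\frac{P_{WW}(w)}w&=\frac{80}9+\frac1{12s^2}\Bigl\{
\Bigl(56c^2+53-\frac{10}{c^2}\Bigr)G-\Bigl(16+\frac2{c^2}\Bigr)L\\
&\hspace{2.2cm}+\frac23(4c^2-1)-(8c^2+1)\frac{s^4}{c^4}(G-G_0)\Bigr\}.
\end{align*}
Here $F(p)=B_0(p;M_W,M_W)$, while $G$ and $G_0$ are $B_0(p;M_W,M_Z)$ at
$p=w$ and $p=0$. With $\beta=\sqrt{4c^2-1}$ and $\theta=\arcsin(1/2c)$,
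we have $F(0)=0$, $F'(0)=1/6w$, and
\begin{gather*}
F(z)=2-2\beta\theta=0.24861,\qquad
zF'(z)=4c^2\theta/\beta-1=0.29111,\\
G=2+\frac L{2c^2}-\frac\beta{c^2}\Bigl(\frac\pi2-\theta\Bigr)=0.02948,
\qquad G_0=1+\frac L{s^2}=-0.13146 .
\end{gather*}
In units of $\alpha/4\pi$, the $AA$, $AZ$, $ZZ$, $WW$ and vertex terms
of Eq.(\ref{master}) add up to
\begin{equation}
\omega_g=-0.1487-3.1800-4.3190+12.0511+0.1382=4.542 .
\label{wg}
\end{equation}

The Higgs parts are $P_{ZZ}=H(p,z)/12s^2c^2$ and $P_{WW}=H(p,w)/12s^2$.
In units $w=1$, and with $h=m_\phi^2$ and $D=xu+(1-x)h-x(1-x)p$, their
Feynman-parameter form is
\[
H(p,u)=\int_0^1dx\,\bigl[6D(1-\ln D)+12u\ln D\bigr]
-3u(1-\ln u)-3h(1-\ln h).
\]
They contribute $(\alpha/4\pi)\,\omega_\phi$ to $\Omega$, with
\[
\omega_\phi=-\frac1{12s^2}\bigl[H(z,z)-H(1,1)-(z-1)\,\partial_pH(z,z)\bigr].
\]
Write $H(z,z)-H(1,1)$ as the integral of $dH(u,u)/du$. Let
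$D_u=x^2u+(1-x)h$, and let $\langle\ \rangle$ be the uniform average
over $1\le u\le z$. Then
\begin{multline}
-12c^2\omega_\phi=\Bigl\langle3\ln u+\int_0^1dx\,\Bigl[(12-6x^2)\ln D_u
+\frac{12ux^2}{D_u}\\
-6x(1-x)\ln D_z+\frac{12zx(1-x)}{D_z}\Bigr]\Bigr\rangle .
\label{wphi}
\end{multline}
This can be bounded for all $h$ at once. Put $\lambda=D_u/u$. Since
$D_z/z\le\lambda$, the square bracket is at least
\[
(12-6x)\ln\lambda+\frac{12x}\lambda+(12-6x^2)\ln u-6x(1-x)\ln z .
\]
As a function of $\lambda$, this is smallest at $\lambda=2x/(2-x)$.
There the first two terms integrate to
\[
\int_0^1dx\,(12-6x)\Bigl[1+\ln\frac{2x}{2-x}\Bigr]=3-3\ln2 ,
\]
and the last two to $10\ln u+L$. Using $\langle\ln u\rangle=-1-L/s^2$,
we obtain, for every $m_\phi>0$,
\begin{equation}
\omega_\phi\le-\frac1{12c^2}
\Bigl[3-3\ln2+L-13\Bigl(1+\frac L{s^2}\Bigr)\Bigr]<-0.254 .
\label{hb}
\end{equation}
If the Higgs boson mixes with any number of singlets, $\omega_\phi$ is
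replaced by an average over the mass eigenstates with non-negative
weights, and Eq.(\ref{hb}) still holds. At $m_\phi=125$ GeV,
Eq.(\ref{wphi}) gives $\omega_\phi=-1.07$.

Collecting these results, the prediction without the non-decoupling
terms is
\begin{equation}
\Omega'\equiv\Omega-\Omega[m_t]
=\frac\alpha{4\pi}\Bigl(\omega_f+\omega_g+\omega_\phi
-\frac{3R}{4s^2}\Bigr)-C_t-C_X .
\label{all}
\end{equation}
The quantities $R$, $C_t$ and $C_X$ are non-negative, and
$\omega_f+\omega_g+\omega_\phi<5.18$. Taking the larger coupling $\ab$
in the prefactor, we arrive at the main result:
\begin{equation}
\Omega'<3.2\times10^{-3}
\label{main}
\end{equation}
\emph{at one loop, for every $m_t>M_W$, every $m_\phi>0$ and every
sector obeying} (a)--(c). The corresponding $W$ mass satisfies
$M_W'<80.010\pm0.015$ GeV, and so
\begin{equation}
M_W^{exp}-M_W'>0.352\pm0.017\ {\rm GeV},
\end{equation}
which is a discrepancy of $21\sigma$.

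Equation (\ref{all}) can be checked against an independent calculation.
Table 5 of \cite{Dub} lists the Born and $O(\alpha)$ terms of the
squared leptonic form factors at fixed $M_W$, for $m_t=173.2$ GeV and
$m_\phi=125.1$ GeV:
\[
F_V=(39.07-24.86)\times10^{-5},\qquad
F_A=(3309.44+118.59)\times10^{-5}.
\]
Expand $g_R=\sqrt{F_A}-\sqrt{F_V}$ to first order and use their
reference value $\Delta\alpha=0.059$. This gives
$\Omega=13.10\times10^{-3}$, of which $9.08\times10^{-3}$ is the $m_t^2$
term and $4.02\times10^{-3}$ is the rest. At the same point, $R=0.092$
and $C_t=0.014\,(\alpha/4\pi)$. Equations (\ref{nd}) and (\ref{all})
then give $6.915\,(\alpha/4\pi)=4.02\times10^{-3}$ for the rest, in
agreement.

Let me now restore the top terms and include the known higher orders. I
use the parametrizations of \cite{Dub,ACFW} at $m_t=173.2$ GeV,
$m_\phi=125.7$ GeV, $M_Z=91.1876$ GeV, $\alpha_s=0.1184$ and
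$\Delta\alpha=0.059$. They give $M_W=80.3605$ GeV, $\Gamma_\ell=83.983$
MeV and $\sin^2\theta^\ell_{\rm eff}=0.231464$. The slopes of these three
quantities with respect to $\Delta_t=(m_t/173.2\ {\rm GeV})^2-1$ are
$0.520$ GeV, $0.804$ MeV and $-25.7\times10^{-4}$. Hence
\begin{equation}
\Omega^{SM}=(12.09+9.8\,\Delta_t\pm0.15)\times10^{-3},
\label{sm}
\end{equation}
where the error is propagated from the theoretical uncertainties quoted
in \cite{Gfitter}. At the measured $m_t=172.5$ GeV this is
$12.0\times10^{-3}$, which agrees with Eq.(\ref{exp}). Moreover, since
$X$ can only lower $\Omega$, Eqs.(\ref{exp}) and (\ref{sm}) imply
\begin{equation}
m_t>166\ {\rm GeV}\qquad(95\%\ {\rm C.L.})
\end{equation}
for every sector obeying (a)--(c).

Equation (\ref{sm}) also indicates the size of the orders omitted in
Eq.(\ref{main}). The $m_t^2$ term with its QCD corrections \cite{QCD} is
$8.3\times10^{-3}$. The rest of Eq.(\ref{sm}) is thus
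$3.8\times10^{-3}$, against $6.915\,(\ab/4\pi)=4.3\times10^{-3}$ at one
loop. Although this shift is downward, I allow for an equal one upward
and raise the bound (\ref{main}) to $3.7\times10^{-3}$. The discrepancy
is then about $20\sigma$. This allowance is an estimate, not a bound,
and it does not cover electroweak loops inside $X$, which (a)--(c) leave
out.

These results mean that 1) without $\Omega[m_t]$, no choice of $m_t$,
$m_\phi$ and custodial sector reproduces the data, and 2) with
$\Omega[m_t]$ and the measured top mass, no additional sector is needed.
The assumptions also show what could still replace the top loop: a new
source of custodial breaking, a direct change of the right-handed lepton
vertex, or new states below the $Z$.

In summary, I have shown that custodially symmetric physics contributes
with a definite sign to the combination $\Omega$ of $M_W$, $M_Z$ and the
right-handed leptonic width. The measured $\Omega$ excludes every Born
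approximation obeying (i)--(iii) at $28\sigma$. It requires the
non-decoupling top-quark corrections at about $20\sigma$, whatever the
top mass, the Higgs mass and the spectrum of an additional sector obeying
(a)--(c). Neither conclusion depends on $G_F$ or on the value of $S$.

\begin{thebibliography}{99}
\bibitem{NOV} V. A. Novikov, L. B. Okun and M. I. Vysotsky,
{\sl Mod. Phys. Lett.} {\bf A8} (1993), 2529.
\bibitem{Hioki} Z. Hioki, hep-ph/9401340; {\sl Phys. Rev.} {\bf D45}
(1992), 1814. For updates see hep-ph/9501355 and hep-ph/9511224.
\bibitem{FS} A. Sirlin, hep-ph/9311313;\\
A. Ferroglia and A. Sirlin, {\sl Rev. Mod. Phys.} {\bf 85} (2013), 263.
\bibitem{Gfitter} Y. Fischer et al. (Gfitter Group), arXiv:2607.09861.
\bibitem{PT} M. E. Peskin and T. Takeuchi, {\sl Phys. Rev.} {\bf D46}
(1992), 381.
\bibitem{BPRS} R. Barbieri, A. Pomarol, R. Rattazzi and A. Strumia,
{\sl Nucl. Phys.} {\bf B703} (2004), 127.
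\bibitem{STUVWX} I. Maksymyk, C. P. Burgess and D. London,
hep-ph/9306267;\\ C. P. Burgess et al., hep-ph/9307337.
\bibitem{Kribs} G. D. Kribs, X. Lu, A. Martin and T. Tong,
arXiv:2009.10725.
\bibitem{AB} G. Altarelli and R. Barbieri, {\sl Phys. Lett.} {\bf B253}
(1991), 161.
\bibitem{Chiv} R. S. Chivukula, E. H. Simmons, H.-J. He, M. Kurachi and
M. Tanabashi, hep-ph/0406077, Eq.(4.4).
\bibitem{Cacc} G. Cacciapaglia, C. Cs\'aki, G. Marandella and
A. Strumia, hep-ph/0604111.
\bibitem{BHS} J. D. Bjorken, {\sl Phys. Rev.} {\bf D19} (1979), 335;\\
P. Q. Hung and J. J. Sakurai, {\sl Nucl. Phys.} {\bf B143} (1978), 81.
\bibitem{LEP} ALEPH, DELPHI, L3, OPAL and SLD Collaborations,
{\sl Phys. Rep.} {\bf 427} (2006), 257.
\bibitem{Denner} A. Denner, {\sl Fortsch. Phys.} {\bf 41} (1993), 307.
\bibitem{Hollik} W. Hollik, {\sl Fortsch. Phys.} {\bf 38} (1990), 165.
\bibitem{Dub} I. Dubovyk, A. Freitas, J. Gluza, T. Riemann and
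J. Usovitsch, arXiv:1906.08815.
\bibitem{ACFW} M. Awramik, M. Czakon, A. Freitas and G. Weiglein,
hep-ph/0311148, Eqs.(6), (7) and (9).
\bibitem{QCD} L. Avdeev, J. Fleischer, S. Mikhailov and O. Tarasov,
{\sl Phys. Lett.} {\bf B336} (1994), 560, and erratum;\\
K. G. Chetyrkin, J. H. K\"uhn and M. Steinhauser, {\sl Phys. Lett.}
{\bf B351} (1995), 331.
\end{thebibliography}
\end{document}
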